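# A short proof of the minimal speed, uniqueness and pushed front theorems for monostable equations with monotone delayed reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trofimchuk, Pinto and Trofimchuk studied $u_t=\Delta u-u+g(u(t-h,x))$ with $g$ increasing and monostable. They proved that there is a minimal front speed, that fronts are unique, and that pushed fronts decay at the fast exponential rate. We give a short, self-contained proof under weaker hypotheses. It constructs no lower solutions and does not linearize about a front. Their uniqueness theorem for nonlocal lattice equations follows from the same argument.

## 1. Introduction

### 1.1. The theorem

Fix $h\ge0$. We assume throughout:

**(G)** The function $g:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, and its only fixed points are $0$ and $\kappa>0$. For some $p>1$ and $\theta>0$, we have $g(x)=px+O(x^{1+\theta})$ as $x\downarrow0$. For some $\gamma\in(0,1)$ and $\delta\in(0,\kappa)$, $g$ is $\gamma$-Lipschitz on $[\kappa-\delta,\kappa+\delta]$.

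A plane wave $u=\phi(\nu\cdot x+ct)$, $|\nu|=1$, solves $u_t=\Delta u-u+g(u(t-h,x))$ exactly when
$$\phi''(t)-c\phi'(t)-\phi(t)+g(\phi(t-ch))=0.\tag{1}$$
A *front of speed* $c\in\mathbb R$ is a bounded positive solution of (1) with $\phi(-\infty)=0$. We assume neither monotonicity nor a limit at $+\infty$.

For $c\ge0$ put
$$\chi(z,c)=z^2-cz-1+pe^{-chz}.$$
This function is strictly convex in $z$ and positive when $z=0$ or $c=0$. For $z>0$ it decreases strictly to $-\infty$ as $c$ increases. Hence there is $c_\#>0$ such that $\chi(\cdot,c)$ has a positive zero exactly when $c\ge c_\#$. For $c>c_\#$ it has two, $\lambda_2(c)<\lambda_1(c)$. Both are simple, and $\chi<0$ exactly between them.

**Theorem 1.** *Assume (G). There is $c_*\ge c_\#$ with the following properties.*

*(a) A front of speed $c$ exists if and only if $c\ge c_*$.*

*(b) The front of a given speed is unique up to translation, and it increases strictly from $0$ to $\kappa$.*

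*(c) If $c>c_*$, then after a translation $\phi(t)=e^{\lambda_2t}+O(e^{(\lambda_2+\sigma)t})$ as $t\to-\infty$, for some $\sigma>0$.*

*(d) If $c=c_*>c_\#$ (a pushed front), then after a translation $\phi(t)=e^{\lambda_1t}+O(e^{(\lambda_1+\sigma)t})$ as $t\to-\infty$, for some $\sigma>0$.*

This contains Theorems 1.1, 1.2 and 1.4 of [TPT]. The remaining theorem of that paper, on lattices, is proved in Section 8.

### 1.2. Previous work

Trofimchuk, Pinto and Trofimchuk [TPT] proved Theorem 1 for strictly increasing $g$ that is $C^1$ near $\kappa$. For (a) they also assumed $|g'(x)-g'(0)|\le Cx^\theta$ near $0$. They remark that they could not remove strict monotonicity from (b). Their proof takes from earlier papers the existence of fast fronts, the monotonicity of all fronts, and the list of possible tails.

Minimal speeds are also provided by the theory of monotone semiflows [W, LZ]. The shortest argument of this kind that I know is Yagisita's version [Y] of Weinberger's recursion.

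Analogues of (d) have since been proved for abstract monotone semiflows by Ma and Ou [MO], and for periodic media by El Smaily and Ou [EO] and by Guo [Gu]. The proof in [EO] linearizes about the front and applies the inverse function theorem in a weighted space. Wu, Xiao and Zhou [WXZ] treat nonlocal diffusion and competition systems with smooth nonlinearities, by subtracting a piecewise defined corrector from the front. In [TPT], as here, $g$ need only be continuous away from the equilibria, so linearization about the front is unavailable. I know of no proof of (d) in this generality other than that of [TPT].

### 1.3. What is new

We work with the integral form $\phi=A_c\phi$ of (1). The operator $A_c$ is standard. We exploit two facts about its dependence on $c$: it is continuous in the uniform norm, and it is monotone on nondecreasing functions.

* **Pushed fronts (Lemma 3).** This is the main simplification, and it concerns what [TPT] call the most difficult part of their theorem on asymptotics. They build a four-parameter upper solution, compensate its defect through a formula for impulsive equations, and pair it with a lower solution. We keep their ideas of an intermediate exponential and a small constant lift. But we simply take $\min(\phi,e^{\mu t})$ and lift it only where $g$ is a contraction. Positivity of the kernel gives the room needed to lower the speed, and no derivative is estimated.
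* **Comparison (Lemma 5).** One slide over a compact interval replaces the vertical and horizontal slides and the case analysis of [TPT]. This one lemma gives uniqueness, monotonicity, part (c) and the lattice theorem.
* **Minimal speed (Section 3).** Monotonicity in $c$ lets us apply the Weinberger–Yagisita recursion directly to $A_c$. No semiflow is needed. Nor are the base function, corrected upper solution and auxiliary front of [TPT].
* **Hypotheses.** Strict monotonicity of $g$ and the Hölder condition on $g'$ are removed.

The ideas behind Lemmas 2 and 4 are not new. The recursion and the monotone minorant in Section 3 are as in [Y]. Lemma 4 is the Laplace transform method of Diekmann and Kaper [DK]; see also [CC, AGT]. Sliding is due to Berestycki and Nirenberg [BN]. We prove all of these steps in full, and quote only textbook analysis.

## 2. The integral equation

By (G), $g(x)>x$ on $(0,\kappa)$ and $g(x)<x$ for $x>\kappa$. There are also constants $L,C$ such that
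$$x\le g(x)\le Lx,\qquad |g(x)-px|\le Cx^{1+\theta}\qquad(0\le x\le\kappa).\tag{2}$$
We may decrease $\theta$ at the cost of changing $C$. Write $\hat f(z)=\int_{\mathbb R}e^{-zt}f(t)\,dt$.

Let $\xi=\xi(c)>0$ solve $\xi-1/\xi=c$. It increases with $c$. The bounded Green function of $y\mapsto-y''+cy'+y$ is
$$k_c(t)=\frac{\min(e^{\xi t},e^{-t/\xi})}{\xi+1/\xi}.$$
Put $K_c(t)=k_c(t-ch)$ and $A_cu=K_c*g(u)$. For bounded nonnegative $\phi$, equation (1) is equivalent to $\phi=A_c\phi$. The kernel $K_c$ is positive and has integral $1$. For $0\le\operatorname{Re}z<\xi$,
$$\hat K_c(z)=\frac{e^{-chz}}{1+cz-z^2},\qquad p\hat K_c(z)-1=\frac{\chi(z,c)}{1+cz-z^2}.\tag{3}$$

On measurable functions $u:\mathbb R\to[0,\kappa]$, the operator has the following properties.

**(A1)** $A_cu$ is continuous with values in $[0,\kappa]$. The operator preserves order and commutes with translations, so it preserves monotonicity. If $u\to\ell$ at one end of $\mathbb R$, then $A_cu\to g(\ell)$ there.

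**(A2)** $\sup|A_{c'}u-A_cu|\le\kappa\|K_{c'}-K_c\|_{L^1}$, which tends to $0$ as $c'\to c$.

**(A3)** If $u$ is nondecreasing, then $A_cu$ is nonincreasing in $c$.

The first two are immediate. For (A3), note that $k_c$ is the density of $\xi X-Y/\xi$, where $X,Y$ are independent standard exponential variables. Thus
$$A_cu(t)=\int_0^\infty\!\!\int_0^\infty e^{-x-y}\,g\big(u(t-ch-\xi x+y/\xi)\big)\,dx\,dy,$$
and the argument of $u$ decreases as $c$ increases.

**Lemma 1.** *If $\phi$ is a front of speed $c$, then $\phi\le\kappa$, $\phi(+\infty)=\kappa$ and $c>0$.*

*Proof.* We have $\sup\phi\le g(\sup\phi)$, so $\phi\le\kappa$. The derivative $\phi'=K_c'*g(\phi)$ is bounded, and it tends to $0$ at any end where $\phi$ has a limit. So
$$H(t)=c\phi(t)-\phi'(t)+\int_{t-ch}^tg(\phi(s))\,ds$$
is bounded and $H(-\infty)=0$. By (1), $H'=g(\phi)-\phi\ge0$, with strict inequality near $-\infty$. Thus $g(\phi)-\phi$ is integrable. Being uniformly continuous, it tends to $0$. Hence $\phi(+\infty)$ exists and equals $0$ or $\kappa$. Finally, $0<H(+\infty)=c(1+h)\phi(+\infty)$. ∎

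## 3. The minimal speed

A *barrier for* $c$ is a nondecreasing function $u$ with $u(-\infty)=0$, $u(+\infty)=\kappa$ and $A_cu\le u$. It need not be continuous. By (A3), it is also a barrier for every larger speed.

If $c\ge L$, then $u=\min(\kappa,e^t)$ is a barrier. Indeed, $A_cu\le\kappa$, and (2) and (3) give $A_cu\le L\hat K_c(1)e^t\le (L/c)e^t$. We may therefore define
$$c_*=\inf\{c>0:\ c\text{ has a barrier}\}.$$

**Lemma 2.** *Every $c\ge c_*$ is the speed of a nondecreasing front.*

*Proof.* Let $u_n$ be a barrier for $c_n=c+1/n$. The order-preserving map $v\mapsto\max(A_{c_n}v,\,u_n/n)$ sends $u_n$ below itself. Its iterates starting from $u_n$ therefore decrease to a nondecreasing function $v_n$, which is a fixed point by dominated convergence. We have
$$u_n/n\le v_n\le u_n,\qquad 0\le v_n-A_{c_n}v_n\le\kappa/n.$$
So $v_n(-\infty)=0$. The limit $\ell=v_n(+\infty)\in(0,\kappa]$ satisfies $\ell\ge g(\ell)$, so $\ell=\kappa$.

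Translate $v_n$ so that $v_n(-1)\le\kappa/2\le v_n(1)$. By Helly's theorem, a subsequence converges pointwise to a nondecreasing $\phi$. By (A2) and dominated convergence, $\phi=A_c\phi$. The limits $\phi(-\infty)\le\kappa/2\le\phi(+\infty)$ are fixed points of $g$, so they are $0$ and $\kappa$. Since $K_c>0$, we have $\phi>0$. ∎

*Proof of Theorem 1(a).* Lemma 2 gives existence. Conversely, let $\phi$ be a front of speed $c$, and put $u(t)=\inf_{s\ge0}\phi(t+s)$. By Lemma 1, $c>0$ and $u$ is nondecreasing from $0$ to $\kappa$. For each $s\ge0$ we have $u\le\phi(\cdot+s)$, and hence $A_cu\le\phi(\cdot+s)$. Taking the infimum shows that $u$ is a barrier, so $c\ge c_*$. ∎

## 4. A slowly decaying front is not minimal

**Lemma 3.** *Let $c>c_\#$, $\lambda_2(c)<\mu<\lambda_1(c)$ and $E(t)=e^{\mu t}$. If a nondecreasing front $\phi$ of speed $c$ satisfies $\phi/E\to\infty$ at $-\infty$, then $c>c_*$.*

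*Proof.* Since $\chi(\mu,c)<0$, we have $\mu<\xi(c)$ and $p\hat K_c(\mu)<1$. Decrease $\theta$ so that $(1+\theta)\mu<\xi(c)$. If $0\le w\le\min(\kappa,E)$ and $c'$ is near $c$, then (2) gives
$$A_{c'}w\le\Big(p\hat K_{c'}(\mu)+C\hat K_{c'}\big((1+\theta)\mu\big)E^\theta\Big)E.$$
So there is $t_0$ such that, for all these $w$ and all $c'$ near $c$,
$$A_{c'}w\le E\quad\text{on }(-\infty,t_0].\tag{4}$$

*Cut the tail.* Translate $\phi$ to the right until $\phi\le E$ on $[t_0,\infty)$, and put $u=\min(\phi,E)$. Then $g(u)\le g(\phi)$. The inequality is strict near $-\infty$, where $g(u)\le LE<\phi\le g(\phi)$. Since $K_c>0$, it follows that $A_cu<\phi$ everywhere.

*Lift the other end.* Choose $T>0$ so that $E<\phi$ on $(-\infty,-T]$, $E(T)\ge\kappa$ and $\phi(T)\ge\kappa-\delta$. Put
$$\eta=\min_{[-T,T]}(\phi-A_cu)>0,\qquad 
v=\begin{cases}u&\text{on }(-\infty,T),\\ \min(\kappa,\phi+\eta)&\text{on }[T,\infty).\end{cases}$$
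Then $v$ is nondecreasing from $0$ to $\kappa$, and $v\le E$. On $[T,\infty)$, both $u=\phi$ and $v$ take values in $[\kappa-\delta,\kappa]$. So $g(v)\le g(u)+\gamma\eta$ on $\mathbb R$, and $A_cv\le A_cu+\gamma\eta$.

*Lower the speed.* Since $\gamma<1$, (A2) lets us choose $c'\in(0,c)$ so close to $c$ that (4) holds and
$$A_{c'}v\le A_cu+\eta\quad\text{on }\mathbb R.\tag{5}$$
We check that $A_{c'}v(t)\le v(t)$ for every $t$.

* If $t\ge T$, then (5) gives $A_{c'}v(t)\le\min(\kappa,\phi(t)+\eta)=v(t)$.
* If $t<T$ and $\phi(t)\le E(t)$, then $|t|\le T$, and (5) gives $A_{c'}v(t)\le\phi(t)=v(t)$.
* If $t<T$ and $\phi(t)>E(t)$, then $t<t_0$, and (4) gives $A_{c'}v(t)\le E(t)=v(t)$.

Thus $v$ is a barrier for $c'$, and $c_*\le c'<c$. ∎

## 5. The tail of a front

In this section and the next, $Au=K*g(u)$, where $K$ is any kernel with the following property.

**(K)** $K>0$ and $\int K=1$. For some $\omega\in(0,\infty)$, the function $K(t)e^{-xt}$ is bounded for each $x\in[0,\omega)$, and $\hat K(x)\to\infty$ as $x\uparrow\omega$.

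The kernel $K_c$ satisfies (K) with $\omega=\xi$. A *profile* is a continuous function $\mathbb R\to(0,\kappa]$ with limits $0$ at $-\infty$ and $\kappa$ at $+\infty$. By Lemma 1, every front is a profile.

**Lemma 4.** *Let $\phi=A\phi$ be a profile. There are $\lambda\in(0,\omega)$ with $p\hat K(\lambda)=1$, a number $\sigma>0$, and real $(a_0,a_1)\ne(0,0)$ such that*
$$\phi(t)=(a_0+a_1t)e^{\lambda t}+O(e^{(\lambda+\sigma)t})\qquad(t\to-\infty).$$
*If $\hat K'(\lambda)\neq0$, then $a_1=0$.*

We call $\lambda$ the *rate* of $\phi$. Since $\phi>0$, the lemma implies
$$\phi(t)\sim\alpha|t|^je^{\lambda t}\quad(t\to-\infty),\qquad\alpha>0,\quad j\in\{0,1\}.\tag{6}$$

*Proof. Step 1: exponential decay.* Fix $q\in(1,p)$ and translate $\phi$ so that $g(\phi)\ge q\phi$ on $(-\infty,0]$. Choose $x>0$ so small that
$$r=q\int K(s)e^{-x|s|}\,ds>1.$$
The integrable weights $w_n(t)=\min(e^{-xt},e^{x(t+n)})$ increase to $e^{-xt}$ and satisfy $w_n(t+s)\ge e^{-x|s|}w_n(t)$. Hence
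$$\int w_n\phi=\iint K(s)\,w_n(t+s)\,g(\phi(t))\,ds\,dt\ge r\int_{-\infty}^0w_n\phi.$$
So $(r-1)\int_{-\infty}^0w_n\phi\le\int_0^\infty w_n\phi\le\kappa/x$. Letting $n\to\infty$ gives $\hat\phi(x)<\infty$.

Let $\lambda=\sup\{x>0:\hat\phi(x)<\infty\}$. By (2),
$$K*\phi\le\phi\le L\,K*\phi.$$
For $0<x<\lambda$, the first inequality gives $\hat K(x)\le1$. Therefore $\lambda<\omega$. The second gives
$$\phi(t)e^{-xt}\le L\hat\phi(x)\sup_sK(s)e^{-xs}<\infty.$$
Put $f=g(\phi)-p\phi$. By (2) and the last bound, $f(t)e^{-xt}$ is bounded for each $x\in[0,(1+\theta)\lambda)$.

*Step 2: shifting the contour.* Transforming $\phi=K*(p\phi+f)$ shows that, on $0<\operatorname{Re}z<\lambda$, the function $\hat\phi$ agrees with
$$F=\frac{\hat K\hat f}{1-p\hat K}.$$
For small $\sigma>0$, both $\hat K$ and $\hat f$ are holomorphic near the strip $|\operatorname{Re}z-\lambda|\le\sigma$. They are square integrable on its vertical lines, by Plancherel's theorem. They tend to $0$ uniformly in the strip as $|\operatorname{Im}z|\to\infty$, by the Riemann–Lebesgue lemma applied to a compact family in $L^1$.

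So $1-p\hat K$ has finitely many zeros in the strip. Decrease $\sigma$ so that all of them lie on $\operatorname{Re}z=\lambda$. Then $F$ is integrable on both edges of the strip, and it tends to $0$ uniformly as $|\operatorname{Im}z|\to\infty$. Apply Fourier inversion on the left edge and move the contour to the right edge:
$$\phi(t)=-\sum_{\operatorname{Re}z=\lambda}\operatorname{Res}\big(e^{zt}F(z)\big)+O(e^{(\lambda+\sigma)t}).$$

There is at least one pole, since otherwise this formula would contradict the definition of $\lambda$. For $0<x<\lambda$, positivity of $\phi$ gives $|F(x+iy)|\le F(x)$. So $\lambda$ itself is a pole, and $p\hat K(\lambda)=1$.

Since $K>0$, we have $|\hat K(\lambda+iy)|<\hat K(\lambda)$ for $y\ne0$, and $\hat K''(\lambda)>0$. Thus $\lambda$ is the only pole and its order is at most two. It is simple if $\hat K'(\lambda)\ne0$. Its residue gives the stated expansion. ∎

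## 6. Comparison and uniqueness

**Lemma 5.** *Let $\phi,\psi$ be profiles with $A\phi=\phi$ and $A\psi\le\psi$.*

*(i) If $\liminf_{t\to-\infty}\psi(t)/\phi(t)>1$, then $\phi<\psi$ on $\mathbb R$.*

*(ii) The ratio $\psi/\phi$ does not tend to $\infty$ at $-\infty$.*

*Proof.* (i) By (6), $\sup_{s\le t}\phi(s)\sim\phi(t)$ as $t\to-\infty$. Also $g(x)\sim px$ as $x\downarrow0$. So we can choose $T>0$ such that $\psi\ge\kappa-\delta$ on $[T,\infty)$ and
$$\phi(s)<\psi(t),\qquad g(\phi(s))<g(\psi(t))\qquad\text{whenever }s\le t\le-T.\tag{7}$$
Let $\tau\ge0$ be the least number such that $\phi_\tau=\phi(\cdot-\tau)\le\psi$ on $[-T,T]$. It exists because $\phi(-\infty)=0$ and $\psi>0$.

Put $m=\sup(\phi_\tau-\psi)^+$. If $\phi_\tau(t)>\psi(t)$, then $t>T$, so both values lie in $[\kappa-\delta,\kappa]$. Therefore $g(\phi_\tau)\le g(\psi)+\gamma m$ everywhere. Convolving with $K$ gives $m\le\gamma m$, so $m=0$.

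Now $g(\phi_\tau)\le g(\psi)$ everywhere, and by (7) the inequality is strict on $(-\infty,-T]$. Convolving again gives $\phi_\tau<\psi$ on $\mathbb R$. If $\tau$ were positive, it could then be decreased, since $[-T,T]$ is compact. Hence $\tau=0$.

(ii) Otherwise, by (6), part (i) applies to every translate of $\phi$. Then $\phi(t+s)<\psi(t)$ for all $s,t$. Letting $s\to\infty$ gives $\psi\ge\kappa$, contrary to $\psi(-\infty)=0$. ∎

**Corollary 6.** *Any two profiles $\phi,\psi$ fixed by $A$ are translates of each other, and they are strictly increasing.*

*Proof.* By (6), $\psi/\phi$ has a limit in $[0,\infty]$ at $-\infty$. Lemma 5(ii), applied in both directions, excludes $0$ and $\infty$. So the profiles have the same rate $\lambda$, and after a translation the limit is $1$.

For $s>0$ we then have $\psi(t+s)/\phi(t)\to e^{\lambda s}>1$, so $\phi<\psi(\cdot+s)$ by Lemma 5(i). Letting $s\downarrow0$ gives $\phi\le\psi$, and by symmetry $\phi=\psi$. The inequality $\phi<\phi(\cdot+s)$ is strict monotonicity. ∎

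## 7. End of the proof of Theorem 1

Part (a) was proved in Section 3. Part (b) follows from Lemma 1 and Corollary 6.

By (3) and Lemma 4, the rate of a front of speed $c$ is a positive zero of $\chi(\cdot,c)$. In particular $c_*\ge c_\#$. If $c>c_\#$, both zeros are simple, so after a translation
$$\phi(t)=e^{\lambda t}+O(e^{(\lambda+\sigma)t}),\qquad\lambda\in\{\lambda_1(c),\lambda_2(c)\}.$$
It remains to identify $\lambda$.

*(c)* Let $c>c_*$, and let $\psi$ be the front of speed $c_*$, with rate $\lambda_*$. By (A3), $A_c\psi\le\psi$. Also $\chi(\lambda_*,c)<\chi(\lambda_*,c_*)=0$, so $\lambda_*<\lambda_1(c)$. If $\lambda=\lambda_1(c)$, then $\psi/\phi\to\infty$ at $-\infty$, contrary to Lemma 5(ii). Hence $\lambda=\lambda_2(c)$.

*(d)* Let $c=c_*>c_\#$. If $\lambda=\lambda_2(c)$, then Lemma 3 gives $c>c_*$, a contradiction. Hence $\lambda=\lambda_1(c)$. ∎

## 8. The lattice equation

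Let $D>0$, $\beta(k)\ge0$ and $\sum_{k\in\mathbb Z}\beta(k)=1$. As in [TPT], suppose that $B(x)=\sum_k\beta(k)e^{-xk}$ is finite on $[0,\rho)$ for some $\rho\in(0,\infty]$, and that $B(x)\to\infty$ as $x\uparrow\rho$. The waves $u_n(t)=\phi(n+ct)$ of
$$u_n'(t)=D[u_{n+1}(t)+u_{n-1}(t)-2u_n(t)]-u_n(t)+\sum_k\beta(n-k)g(u_k(t-h))$$
satisfy, with $b=1+2D$,
$$c\phi'(t)+b\phi(t)=D[\phi(t+1)+\phi(t-1)]+\sum_k\beta(k)g(\phi(t-k-ch)).\tag{8}$$

**Theorem 2** (cf. [TPT, Theorem 1.3]). *Assume (G) and $c\ne0$. Any two nonnegative solutions of (8) with $\phi(-\infty)=0$ and $\phi(+\infty)=\kappa$ are translates of each other, and they are strictly increasing.*

*Proof.* Let $J(t)=|c|^{-1}e^{-bt/c}$ for $t/c>0$, and $J(t)=0$ otherwise. Writing $\delta_a$ for the unit mass at $a$, put $S=D(\delta_1+\delta_{-1})$ and $M=\sum_k\beta(k)\delta_{k+ch}$.

A bounded solution of (8) satisfies $\phi=J*(S*\phi+M*g(\phi))$. Since $J*S$ has mass $2D/b<1$, iteration gives
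$$\phi=K*g(\phi),\qquad K=J*N,\qquad N=\sum_{n\ge0}(J*S)^{*n}*M.$$
We check (K). The mass of $K$ is $1/(b-2D)=1$. Each term of the series for $K$ is positive on a half-line. These half-lines cover $\mathbb R$, because $S$ shifts in both directions. So $K>0$.

The concave function $P(x)=b+cx-2D\cosh x$ has $P(0)=1$ and exactly one positive zero $x_1$. Put $\omega=\min(x_1,\rho)$. For $0\le x<\omega$ we have $b+cx>2D\cosh x$. Hence $J(t)e^{-xt}\le1/|c|$, and the geometric series for $\hat N(x)$ converges. This gives
$$K(t)e^{-xt}\le\frac{\hat N(x)}{|c|},\qquad\hat K(x)=\frac{B(x)e^{-chx}}{P(x)}.$$
The last expression tends to $\infty$ as $x\uparrow\omega$, so (K) holds.

Finally, $K>0$ gives $\phi>0$, and $\sup\phi\le g(\sup\phi)$ gives $\phi\le\kappa$. So $\phi$ is a profile, and Corollary 6 applies. ∎
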